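\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{\bf On Manin triples for reductive Lie algebras\\
over a field of characteristic other than 2 and 3}
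\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\noindent{\bf Abstract}\\
We classify up to conjugacy the Manin triples in the Lie algebra of a
connected reductive group, over any field of characteristic different from
2 and 3 and for any nondegenerate invariant form. The parametrization is
explicit and has no repetitions. Each triple determines a canonical Borel
subgroup and maximal torus, so the group must be quasi-split. The
Belavin--Drinfeld and Delorme lists remain complete over algebraically
closed fields of characteristic $p>7$. For $p=5$ and $p=7$ there are further
triples, built from the Witt algebra, and we determine all of them.

\section{Introduction}

Let $k$ be a field whose characteristic $p\geq 0$ is neither 2 nor 3. Let
$G$ be a connected reductive $k$-group, and fix a nondegenerate symmetric
$G$-invariant bilinear form $\la\,,\ra$ on its Lie algebra $\fg$. No other
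assumption is made on $k$ or $G$. In characteristic zero this covers every
reductive Lie algebra with a nondegenerate invariant symmetric form. A
subspace is {\bf Lagrangian} if it equals its orthogonal. A {\bf Manin
triple} is a pair $(\ii,\ii')$ of Lagrangian subalgebras such that
$\fg=\ii\oplus\ii'$, the third member $\fg$ being understood. We want to
list the Manin triples up to conjugacy under $G(k)$.

Delorme [De1] studied the case where $k=\R$ and $\fg$ is a complex Lie
algebra regarded as a real one. Extending results of Karolinsky (see [K]), he
described the Lagrangian subalgebras. His main theorem then constructs the
triples inductively from triples of a Levi subalgebra, and the conjugacy
problem is reduced to a question on intersections of cosets. In [De2] he gave
a closed classification for $k=\C$, which contains the theorem of Belavin and
Drinfeld [BD], and further results on real triples. The other classifications
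known to us concern Lie bialgebra structures on a simple Lie algebra: see [P],
[AJ] for $k=\R$, and [KKPS], [PiS], [AP] for other fields of characteristic
zero, where Galois cohomology is used. We know of no earlier classification
in positive characteristic.

A {\bf Borel pair} $(B,T)$ is a Borel subgroup $B=TU$ together with a maximal
torus $T\subset B$. The opposite Borel subgroup is $B^-=TU^-$, and gothic
letters denote Lie algebras. Let $\Phi\supset\Phi^+\supset\Pi$ be the roots,
the positive roots and the simple roots. Let $H_\beta\in\ft$ be the coroot of
$\beta$ and $s_\beta$ its reflection. For $\alpha\in\Pi$ choose root vectors
with $[e_\alpha,e_{-\alpha}]=H_\alpha$. These objects are taken over an
algebraic closure of $k$.

\begin{defi}
A {\bf datum} $D=(A,V,c)$ consists of:

1) an involution $A$, without fixed points, of a subset $S$ of $\Pi$. Its
orbits are called {\bf links}. A link is a {\bf Witt link} if its two roots
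are adjacent in the Dynkin diagram, and a {\bf flip} otherwise;

2) a Lagrangian subspace $V$ of $\ft$ containing $H_\alpha-H_{A\alpha}$ for
all $\alpha\in S$;

3) scalars $c_\alpha$, $\alpha\in S$, with $c_\alpha=c_{A\alpha}\neq0$ on a
flip and $(c_\alpha,c_{A\alpha})\neq(0,0)$ on a Witt link.

For $\alpha\in S$ put $\alpha^*=s_\alpha(A\alpha)=A\alpha+n\alpha$ and
\begin{equation}\label{gen}
x_\alpha=e_\alpha+\frac{c_\alpha}{n!}(\ad e_{-\alpha})^n e_{-A\alpha}
\ \in\ \fg_\alpha+\fg_{-\alpha^*}.
\end{equation}
For $\alpha\in\Pi\setminus S$ put $x_\alpha=e_\alpha$. We denote by $\ii(D)$
the subalgebra generated by $V$ and the $x_\alpha$, $\alpha\in\Pi$. We define
$\ii^-(D)$ in the same way, exchanging $e_\alpha$ and $e_{-\alpha}$ for all
$\alpha\in\Pi$.
\end{defi}

A Lagrangian subalgebra $\ii$ is called {\bf standard} if
$\ii\cap\fb^-\subset\ft$.

\begin{theo}
Assume that $k$ is algebraically closed.

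(i) Every Lagrangian subalgebra is conjugate to a standard one.

(ii) The map $D\mapsto\ii(D)$ is a bijection from the set of data onto the set
of standard Lagrangian subalgebras, and $\ii(D)\cap\fb^-=V$.

(iii) A Witt link is either a double bond, with $p=5$, or a triple bond, with
$p=7$.
\end{theo}

A Borel pair is {\bf adapted} to a Manin triple $(\ii,\ii')$ if
$\ii\cap\fb^-\subset\ft$ and $\ii'\cap\fb\subset\ft$.

\begin{theo}
Every Manin triple has exactly one adapted Borel pair, and this pair is
defined over $k$. In particular, if $\fg$ has a Manin triple then $G$ is
quasi-split.
\end{theo}

Suppose now that $G$ is quasi-split, and take $(B,T)$ defined over $k$. Let
$k_s$ be the separable closure of $k$. The group
$\Gamma=\mathrm{Gal}(k_s/k)$ acts on $\Pi$, and we choose the $e_\alpha$ over
$k_s$ with $g(e_\alpha)=e_{g\alpha}$ for $g\in\Gamma$. A datum is {\bf
rational} if $S$ is $\Gamma$-stable, $A$ commutes with $\Gamma$, $V$ is
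defined over $k$, and $c$ is a $\Gamma$-equivariant map $S\to k_s$. The group
$T(k)$ acts on pairs $(D,D')$ of rational data by
\begin{equation}\label{act}
c_\alpha\mapsto(\alpha+s_\alpha A\alpha)(t)^{-1}c_\alpha,\qquad
c'_\alpha\mapsto(\alpha+s_\alpha A'\alpha)(t)\,c'_\alpha ,
\end{equation}
leaving $A,V,A',V'$ unchanged. Our main result is the following.

\begin{theo}
The map $(D,D')\mapsto(\ii(D),\ii^-(D'))$ induces a bijection from the set of
$T(k)$-orbits of pairs of rational data such that $V\oplus V'=\ft$ onto the
set of $G(k)$-conjugacy classes of Manin triples. The same holds with the
adjoint group $G_{\rm ad}$ and its torus $T_{\rm ad}$ in place of $G$ and $T$.
\end{theo}

A link $\ell=\{\alpha,\beta\}$ is {\bf reversed} if some element of $\Gamma$
exchanges $\alpha$ and $\beta$. The fixed fields $k_\ell\subset k_\alpha$ of
the stabilizers of $\ell$ and of $\alpha$ then form a quadratic extension.

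\begin{theo}
Fix $A,V,A',V'$ as in Theorem 3, without Witt links (there are none if
$p\neq5,7$). The corresponding $G_{\rm ad}(k)$-conjugacy classes of Manin
triples are in bijection with
$$\prod_{\ell}\ k_\ell^\times\big/N_{k_\alpha/k_\ell}(k_\alpha^\times),$$
where $\ell=\{\alpha,\beta\}$ runs over representatives of the
$\Gamma$-orbits of reversed links of $A$ and of $A'$. The component at $\ell$
is the class of $c_\alpha$, or of $c'_\alpha$.
\end{theo}

For $k=\C$ we recover the classification of [De2]. For $k=\R$ the factors
above are signs, and Corollary 2 gives a closed answer to the problem of
[De1], conjugacy included. Corollary 3 shows that the Belavin--Drinfeld list
is complete in characteristic $p>3$ except when $p=5$ and the diagram has a
double bond, or $p=7$ and it has a triple bond, and it completes the list in
these cases. We do not treat characteristics 2 and 3. Remark 3 shows that
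Theorems 1 and 3 are false in characteristic 3.

\medskip\noindent{\bf Comment on proofs.}
The description of Lagrangian subalgebras in [De1], [De2] uses Lie's theorem
and Levi decompositions, which fail in characteristic $p$. We show instead
that every Lagrangian subalgebra contains a Lagrangian subspace of a Cartan
subalgebra, by the maximal rank argument that Duflo and Vergne [DV] used for
coadjoint stabilizers. Theorem 1 then becomes a question about roots. The
descent to a Levi subalgebra in Section 2 is Delorme's idea. Proposition 2
extends Theorem 2 of [De1], and follows chains of simple factors as he does.
Theorem 4 is a Galois descent computation of the kind made in [PiS] and [AP].
The embedding of the Witt algebra in $G_2$ for $p=7$ is known (see [CE],
[PrS]).

\section{Lagrangian subalgebras}

In this section $k$ is algebraically closed. Let $\tilde G$ be the simply
connected cover of the derived group of $G$. The map $\tilde\fg\to\fg$ is
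bijective on root spaces and has central kernel. We extend the
$e_{\pm\alpha}$ to a Chevalley basis $(e_\beta)_{\beta\in\Phi}$ such that
$e_\beta\mapsto-e_{-\beta}$ defines an automorphism of $\tilde\fg$. Since
$p\neq2,3$, we have $[e_\beta,e_\gamma]\neq0$ whenever $\beta+\gamma$ is a
root. The differential of a root $\beta$ is again written $\beta$.

Put $\lambda_\beta=\la e_\beta,e_{-\beta}\ra$, which is nonzero. By
invariance,
\begin{equation}\label{lam}
\la H_\beta,h\ra=\lambda_\beta\,\beta(h),\qquad h\in\ft .
\end{equation}
So $\beta$ is represented by $\beta^\sharp=H_\beta/\lambda_\beta$, and
$\la\beta^\sharp,\beta^\sharp\ra=2/\lambda_\beta\neq0$. We normalize the
Euclidean product $(\,,)$ of each irreducible component of $\Phi$ so that its
shortest roots have $|\beta|^2=2$. By (\ref{lam}),
$\lambda_\beta\beta(H_\gamma)=\lambda_\gamma\gamma(H_\beta)$. It follows that
on each component $\lambda_\beta|\beta|^2$ is constant and
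$\la\beta^\sharp,\gamma^\sharp\ra$ is a fixed nonzero multiple of
$(\beta,\gamma)$. Distinct components are orthogonal.

An element $x\in\fg$ is {\bf regular} if it is conjugate to an element of
$\ft$ on which no root vanishes. Regular elements form an open set. The
connected centralizer of a regular $x$ is a maximal torus $T_x$, and the
centralizer of $x$ in $\fg$ is $\ft_x$. If $P$ is a parabolic subgroup and
$x\in\fp$, then $T_x\subset P$, because $x$ is tangent to a torus of $P$
([Bor], 11.8).

\begin{lem}
Let $P$ be a parabolic subgroup with unipotent radical $N$, so that
$\fp^\perp=\fn$. If $\ii$ is a Lagrangian subalgebra, the image $\ii_P$ of
$\ii\cap\fp$ in $\fp/\fn$ is a Lagrangian subalgebra.
\end{lem}
\begin{proof}
The orthogonal of $(\ii\cap\fp)+\fn$ is
$(\ii+\fn)\cap\fp=(\ii\cap\fp)+\fn$.
\end{proof}

\begin{lem}
(i) No root vanishes on a Lagrangian subspace $V$ of $\ft$.

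(ii) For any Lagrangian subalgebra $\ii$ and any Borel subgroup $B$, the space
$\ii\cap\fb$ contains a regular element $x$, and $\ft_x\cap\fu=0$.

(iii) If moreover $\ii\cap\fu=0$, there is a unique maximal torus of $B$ whose
Lie algebra contains $\ii\cap\fb$, and $\ii\cap\fb$ is Lagrangian in that Lie
algebra.
\end{lem}
\begin{proof}
If $\beta$ vanishes on $V$, the non-isotropic vector $\beta^\sharp$ lies in
$V^\perp=V$, which is absurd. This proves (i). By Lemma 1 and (i), some
$x\in\ii\cap\fb$ has a regular image $x_0$ in $\fb/\fu\simeq\ft$. The
semisimple part of $x$ is $U$-conjugate to $x_0$, so its nilpotent part is
zero. This proves (ii). If $\ii\cap\fu=0$, then $\ii\cap\fb$ embeds in
$\fb/\fu$. It is therefore abelian and contained in $\ft_x$, and (iii) follows.
\end{proof}

\begin{prop}
For every Lagrangian subalgebra $\ii$ there is a Borel subgroup with
$\ii\cap\fu=0$.
\end{prop}
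\begin{proof}
Choose $B$ with $\dim(\ii\cap\fu)$ minimal. The linear map
$\fu\to\fg/\ii$ induced by $\Ad g$ then has maximal rank, say $r$, at $g=1$.
Its minors of size $r+1$ vanish identically on $G$. Differentiating them at
$1$ gives $[y,z]\in\ii+\fu$ for all $y\in\fg$ and $z\in\ii\cap\fu$. For
$x\in(\ii+\fu)^\perp=\ii\cap\fb$ we obtain
$\la y,[z,x]\ra=\la[y,z],x\ra=0$, so $[z,x]=0$. Taking $x$ as in Lemma 2 (ii)
gives $z=0$.
\end{proof}

Theorem 1 (i) follows from Proposition 1, Lemma 2 (iii) and the conjugacy of
Borel pairs.

Given a Lagrangian subspace $V$ of $\ft$, write $\beta\sim\gamma$ if the roots
$\beta,\gamma$ agree on $V$, that is, if $\beta^\sharp-\gamma^\sharp\in V$.

\begin{lem}
(i) If $\beta\sim\gamma$ lie in different components of $\Phi$, then
$\lambda_\gamma=-\lambda_\beta$.

(ii) If $\beta\sim\gamma$ are distinct and lie in the same component, they
have different lengths. Either $p=5$ and their angle is $3\pi/4$, or $p=7$ and
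their angle is $5\pi/6$.

(iii) An equivalence class has at most two elements.

(iv) For roots $\gamma\neq\pm\alpha$, we have $\alpha\sim-\gamma$ if and only
if $H_\alpha-H_{s_\alpha\gamma}\in V$.
\end{lem}
\begin{proof}
If $\beta\sim\gamma$, then $\beta^\sharp-\gamma^\sharp$ is isotropic. This
gives (i). In (ii) it gives $|\beta-\gamma|^2=0$ in $k$. For equal lengths,
$|\beta-\gamma|^2$ is $1,2,3$ or $4$ times $|\beta|^2$. For different lengths
it is $2$, $6$ or $10$ in the doubly laced types, and $2$, $8$ or $14$ in type
$G_2$. Only $10$ and $14$ can vanish in $k$, which proves (ii).

Consider three distinct equivalent roots. By (ii) they do not lie in one
component, and by (i) they do not lie in three. If exactly two lie in one
component, these have the same $\lambda$ by (i) and different lengths by (ii).
This is impossible, so (iii) holds.

For (iv), write $\beta=s_\alpha\gamma=\gamma-m\alpha$. Then
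$\lambda_\beta=\lambda_\gamma$ and
$$\lambda_\gamma(\alpha^\sharp+\gamma^\sharp)
=H_\beta+(1+m)\frac{\lambda_\gamma}{\lambda_\alpha}H_\alpha .$$
By (\ref{lam}), each of the vectors $\alpha^\sharp+\gamma^\sharp$ and
$H_\alpha-H_\beta$ is isotropic exactly when
$(1+m)\lambda_\gamma=-\lambda_\alpha$. So if one of them lies in $V$, they are
proportional.
\end{proof}

\begin{lem}
Let $(A,V,c)$ be a datum, and let $S_f\subset S$ be the union of the flips.

(i) The two roots of a flip lie in different components of $\Phi$, and
$\lambda_{A\alpha}=-\lambda_\alpha$. A Witt link is a double bond with $p=5$
or a triple bond with $p=7$.

(ii) Each Witt link is a connected component of the Dynkin diagram of $S$, and
$A$ is an automorphism of the Dynkin diagram of $S_f$.
\end{lem}
\begin{proof}
By Lemma 3 (iv), $\alpha\sim-\alpha^*$ for $\alpha\in S$. The angle between
$\alpha$ and $-\alpha^*$ equals the angle between $\alpha$ and $A\alpha$. So
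(i) follows from Lemma 3 (i), (ii).

Let $\alpha,\beta\in S$ be adjacent, with $\beta\neq A\alpha$. We have
\begin{equation}\label{iso}
\la H_\alpha-H_{A\alpha},H_\beta-H_{A\beta}\ra=0 .
\end{equation}
A component has at most one multiple bond, so we may assume $\beta\in S_f$.
If $\alpha$ belonged to a Witt link, $A\alpha$ would not be adjacent to
$\beta$, and (\ref{iso}) would read $\la H_\alpha,H_\beta\ra=0$, which is
false. So $\alpha\in S_f$. Now (\ref{iso}) reads
$\la H_\alpha,H_\beta\ra=-\la H_{A\alpha},H_{A\beta}\ra$, that is,
$\alpha(H_\beta)=(A\alpha)(H_{A\beta})$ in $k$. Both Cartan integers lie in
$\{0,-1,-2,-3\}$, so they are equal.
\end{proof}

This proves Theorem 1 (iii). We next construct the subalgebra attached to a
Witt link. Let $J=\{a,b\}\subset\Pi$, with $a$ short, be a bond of
multiplicity $m\in\{2,3\}$, and let $p=2m+1$. Let $\fg_J$ be the simple
subalgebra generated by $e_{\pm a},e_{\pm b}$. It has dimension $2p$, and the
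form is nondegenerate on it. Put $\xi=H_a-H_b$. Since $\lambda_a=m\lambda_b$,
we have $\la\xi,\xi\ra=4\lambda_a+2\lambda_b=0$. The values $\beta(\xi)$ for
the positive roots of $\fg_J$ are:
$$\begin{array}{c|cccccc}
\beta&a&b&a+b&2a+b&3a+b&3a+2b\\ \hline
p=5&3&1&4&2&&\\
p=7&3&2&5&1&4&6
\end{array}$$
Each element of $\F_p^\times$ occurs once. Let $\beta^*$ be the positive root
with $\beta^*(\xi)=-\beta(\xi)$. Then $a^*=s_ab$ and $b^*=s_ba$, in agreement
with Definition 1.

\begin{lem}
For each $(c_a,c_b)\in k^2$ there is a Lagrangian subalgebra $\fw(c_a,c_b)$ of
$\fg_J$ with basis
$$\xi,\qquad z_\beta=e_\beta+d_\beta e_{-\beta^*}\quad(\beta>0),$$
where the $d_\beta$ are polynomials in $c_a,c_b$, and $z_a,z_b$ are the
elements $x_a,x_b$ of (\ref{gen}) for $Aa=b$.
\end{lem}
\begin{proof}
We must take $d_a=\pm c_a$ and $d_b=\pm c_b$, with signs fixed by the Chevalley
basis. The vector $z_\beta$ is an eigenvector of $\ad\xi$ with eigenvalue
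$\beta(\xi)$. So the span $\fw$ of $\xi$ and the $z_\beta$ is Lagrangian if
and only if
\begin{equation}\label{dd}
\lambda_\beta d_{\beta^*}+\lambda_{\beta^*}d_\beta=0\quad\text{for all }\beta>0.
\end{equation}
In that case $\fw$ is a subalgebra if and only if the alternating form
$\omega(x,y,z)=\la[x,y],z\ra$ vanishes on it. It vanishes when one argument is
$\xi$, since $[\xi,\fw]\subset\fw$. It remains to test triples of $z_\beta$
whose eigenvalues are distinct and have sum zero.

For $p=5$ there is no such triple, and (\ref{dd}) determines the other
$d_\beta$. For $p=7$ the triples of eigenvalues are $\{3,5,6\}$ and
$\{4,2,1\}$. Put
$$s=\omega(e_a,e_{a+b},e_{-2a-b})=\pm2\lambda_a,\qquad
l=\omega(e_{-3a-b},e_{-b},e_{3a+2b})=\pm\lambda_b .$$
Replacing all three roots by their opposites changes the sign of $s$ and $l$.
The two conditions are therefore
$$s\,d_{3a+2b}+l\,d_ad_{a+b}=0,\qquad s\,d_{3a+b}d_b+l\,d_{2a+b}=0 .$$
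By (\ref{dd}), $d_{3a+b}=-d_a/3$, $d_{a+b}=-3d_b$ and
$d_{3a+2b}=-d_{2a+b}/3$. The conditions become
$$d_{2a+b}=-\frac{9l}{s}\,d_ad_b,\qquad d_{2a+b}=\frac{s}{3l}\,d_ad_b .$$
They coincide, because $s^2+27l^2=63\lambda_b^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem 1 (ii): construction]
Let $D$ be a datum. Let $\tilde M\subset\tilde G$ be the simply connected
semisimple subgroup with diagram $S_f$. By Lemma 4 and the isomorphism theorem
for semisimple groups, $\tilde M$ has an automorphism $\sigma$ with
$$\sigma(e_\alpha)=c_\alpha e_{-A\alpha},\qquad
\sigma(e_{-\alpha})=c_\alpha^{-1}e_{A\alpha}\qquad(\alpha\in S_f).$$
It is an involution and it stabilizes no simple factor. Since
$\lambda_{A\alpha}=-\lambda_\alpha$, it changes the sign of the form pulled
back to $\tilde\fm$. So the image $\fh$ of $\tilde\fm^\sigma$ in $\fg$ is an
isotropic subalgebra. It is spanned by the $H_\alpha-H_{A\alpha}$,
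$\alpha\in S_f$, and by the $e_\beta+\sigma e_\beta$, for the positive roots
$\beta$ of $\tilde M$. Here $\sigma e_\beta\in\fg_{-A\beta}$, with $A$
extended linearly. As $\beta\sim-A\beta$, the space $V$ normalizes $\fh$.

For a Witt link $J=\{a,b\}$ put $\fw_J=\fw(c_a,c_b)$. Since $V$ is orthogonal
to $\xi$, its orthogonal projection to $\ft\cap\fg_J$ is $k\xi$. So $V$
normalizes $\fw_J$. Let $P_S\supset B$ be the parabolic subgroup defined by
$S$, with unipotent radical $N_S$, and put
\begin{equation}\label{struct}
\ii=V+\fh+\sum_J\fw_J+\fn_S\ \subset\ \fp_S .
\end{equation}
By Lemma 4 (ii), $\fh$ and the various $\fw_J$ commute with one another and
are mutually orthogonal. Hence $\ii$ is an isotropic subalgebra. It is spanned
by $V$ and by one vector of $e_\beta+\fu^-$ for each $\beta\in\Phi^+$. So it
is Lagrangian and $\ii\cap\fb^-=V$.

This subalgebra contains the $x_\alpha$. For each $\beta\in\Phi^+$, a suitable
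iterated bracket of the $x_\alpha$ is a nonzero multiple of $e_\beta$ plus
terms of smaller height. So $\dim\ii(D)\geq\dim V+|\Phi^+|$, and
$\ii=\ii(D)$. Finally $\ii$ determines $D$. Indeed $V=\ii\cap\ft$, the element
$x_\alpha$ is the only one of $\ii$ in $e_\alpha+\fu^-$, and every link
contains a root with $c_\alpha\neq0$.
\end{proof}

\begin{proof}[End of the proof of Theorem 1]
Let $\ii$ be standard. By Lemma 2, $V=\ii\cap\fb^-$ is Lagrangian in $\ft$,
and the centralizer of $V$ in $\fg$ is $\ft$. Decomposing $\ii$ under $V$, we
see that it is the direct sum of $V$ and the graph of a $V$-equivariant map
$\varphi:\fu\to\fu^-$. Put $x_\beta=e_\beta+\varphi(e_\beta)$ for $\beta>0$.
By Lemma 3 (iii), $\varphi(e_\beta)$ is zero or a root vector.

Let $\alpha\in\Pi$ be such that $\varphi(e_\alpha)$ is a nonzero element of
$\fg_{-\gamma}$. Then $\alpha\sim-\gamma$, and $\gamma\neq\alpha$ by Lemma 2
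(i). Since $\la x_\alpha,x_\gamma\ra=0$, the vector $\varphi(e_\gamma)$ is a
nonzero multiple of $e_{-\alpha}$. We first prove:
\begin{equation}\label{claim}
\parbox{0.85\textwidth}{\em If $\gamma=\gamma_1+\gamma_2$ with
$\gamma_1,\gamma_2\in\Phi^+$, then $\alpha$ and $\gamma$ lie in the same
component, and $\gamma_1,\gamma_2$ lie in the real plane that they span.}
\end{equation}
The bracket $[x_{\gamma_1},x_{\gamma_2}]$ lies in
$\ii\cap(\fg_\gamma+\fg_{-\alpha})=kx_\gamma$, and its component on $e_\gamma$
is nonzero. So its component on $e_{-\alpha}$ is nonzero. As $\alpha$ is
simple, $[\varphi e_{\gamma_1},\varphi e_{\gamma_2}]$ does not contribute to
that component. After exchanging $\gamma_1$ and $\gamma_2$ if necessary,
$[e_{\gamma_1},\varphi e_{\gamma_2}]$ contributes. Thus $\alpha+\gamma_1$ is a
root and $\gamma_2\sim-\alpha-\gamma_1$, and all these roots lie in one
component. If it is of type $G_2$, we are done. Otherwise, by Lemma 3 (ii),
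each of the pairs $(\alpha,-\gamma)$ and $(\gamma_2,-\alpha-\gamma_1)$ has
angle $3\pi/4$. Their sums
$$\nu=\alpha-\gamma,\qquad\nu'=\gamma_2-\alpha-\gamma_1=-\nu-2\gamma_1$$
are therefore short roots. Since $|\nu+\nu'|=2|\gamma_1|\geq|\nu|+|\nu'|$, we
get $\nu'=\nu$ and $\gamma_1=\gamma-\alpha$. This proves (\ref{claim}).

We deduce that the positive root $\beta=s_\alpha\gamma$ is simple. If $\alpha$
and $\gamma$ lie in different components, then $\beta=\gamma$ and this is
immediate from (\ref{claim}). Otherwise let $\Psi$ be the set of roots in the
plane of $\alpha$ and $\gamma$. The positive roots $\alpha,\beta$ have angle
$3\pi/4$ or $5\pi/6$, so they form the base of $\Psi\cap\Phi^+$. If $\beta$
were a sum of two positive roots, these would lie outside $\Psi$. Then
$e_\beta\in[\fu_1,\fu_1]$, where $\fu_1$ is the sum of the root spaces for
$\Phi^+\setminus\Psi$. The space $[\fu_1,\fu_1]$ is stable under
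$\ad e_\alpha$, so it would contain $e_\gamma$. This contradicts
(\ref{claim}).

By Lemma 3 (iv), $H_\alpha-H_\beta\in V$. The pairs $\{\alpha,\beta\}$
obtained in this way are equal or disjoint. Indeed, for distinct simple roots
the relation $H_\alpha-H_\beta\in V$ means $\alpha\sim-s_\alpha\beta$, and by
Lemma 3 (iii) this determines $\beta$ from $\alpha$. We take these pairs as the
links of an involution $A$. Then the $x_\alpha$, $\alpha\in\Pi$, have the form
given in Definition 1, and $c$ is not identically zero on any link. On a flip,
$\la x_\alpha,x_{A\alpha}\ra=0$ gives $c_\alpha=c_{A\alpha}$. So
$D=(A,V,c)$ is a datum. We have $\ii(D)\subset\ii$, with equality because the
dimensions agree.
\end{proof}

\begin{rem}
If $(c_a,c_b)\neq(0,0)$, then $\fw=\fw(c_a,c_b)$ is simple. Indeed, a nonzero
ideal contains $\xi$ or some $z_\beta$, and an ideal containing $\xi$ is $\fw$.
If $d_\beta\neq0$, then $[z_\beta,z_{\beta^*}]$ is a nonzero multiple of
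$\xi$. This settles the case $c_ac_b\neq0$, where no $d_\beta$ vanishes. If
only $c_\alpha$ is nonzero, take $\beta\neq\alpha,\alpha^*$. Then
$z_\beta=e_\beta$, and one of $\beta+\alpha$, $\beta-\alpha^*$ is a root, so
$[z_\alpha,z_\beta]\neq0$. Repeated brackets with $z_\alpha$ thus lead from
$z_\beta$ to $z_{\alpha^*}$, and then to $\xi$. In the classification of simple
Lie algebras for $p>3$ (see [Str]), the only one of dimension $p$ is the Witt
algebra $\mathrm{Der}(k[X]/(X^p))$. This explains our terminology. It is not
used in the proofs.
\end{rem}

\section{Manin triples for a reductive Lie algebra: Descent}

We keep $k$ algebraically closed until the last paragraph of this section. We
shall use the following fact:
\begin{equation}\label{cartan}
\parbox{0.85\textwidth}{\em An indecomposable Cartan matrix is invertible over
$k$, except in type $A_{n-1}$ with $p\mid n$. In that case $n\geq5$, and the
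kernel is spanned by $(1,2,\dots,n-1)$.}
\end{equation}

\begin{lem}
An automorphism $\theta$ of a simply connected simple group fixes a noncentral
element of its Lie algebra.
\end{lem}
\begin{proof}
By [St], Theorem 7.2, $\theta$ stabilizes a Borel subgroup $B$. It permutes
the simple coroots, which form a basis of $\fb/\fu$. Let $r$ be the number of
orbits. The cokernel of $\theta-1$ on $\fb$ has dimension at least $r$, hence
so has its kernel. By (\ref{cartan}), either the centre of the Lie algebra is
zero, or it has dimension one and $r\geq2$.
\end{proof}

\begin{prop}
If $G$ is not a torus and $(\ii,\ii')$ is a Manin triple, then $\ii$ or $\ii'$
lies in the Lie algebra of a proper parabolic subgroup.
\end{prop}
\begin{proof}
Suppose not. By Theorem 1 and (\ref{struct}), $\ii$ is conjugate to some
$\ii(D)$ with $S=\Pi$. Let $\tilde G_j$ be the simple factors of $\tilde G$.
Then $\ii$ contains the image of a subalgebra
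$\tilde\fh\subset\bigoplus_j\tilde\fg_j$ of the following form. Some of the
factors are grouped in pairs, and for each pair $\tilde\fh$ contains the graph
of the differential of an isomorphism $\tilde G_j\to\tilde G_{j'}$. For each
remaining factor, $\tilde\fh$ contains a conjugate of some
$\fw(c_a,c_b)\subset\tilde\fg_j$. Likewise $\ii'$ contains the image of such a
subalgebra $\tilde\fh'$. It suffices to find a noncentral element of
$\tilde\fh\cap\tilde\fh'$, since its image is a nonzero element of
$\ii\cap\ii'$.

Join $j$ to $j'$ once for each of $\tilde\fh$, $\tilde\fh'$ that pairs them.
Consider a connected component of the resulting graph. It is a cycle or a
path, possibly a single point, and its edges come alternately from
$\tilde\fh$ and $\tilde\fh'$.

If it is a cycle, composing the isomorphisms around it gives an automorphism
of one of the $\tilde G_j$. Take a noncentral fixed vector, by Lemma 6. The sum
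of its successive images in the factors of the cycle lies in
$\tilde\fh\cap\tilde\fh'$.

If it is a path, its factors are all of type $B_2$ with $p=5$, or all of type
$G_2$ with $p=7$. At each end, $\tilde\fh$ or $\tilde\fh'$ supplies a conjugate
of some $\fw(c_a,c_b)$. If the path is a point, both do. Transport the first of
these two subalgebras along the path. Since the groups have only inner
automorphisms, we obtain two subalgebras of one $\tilde\fg_j$, each conjugate
to a member of the family $\fw(c_a,c_b)$. This family is parametrized by $k^2$,
and $\tilde G_j$ is connected. So the two subalgebras lie in the same connected
component of the variety of Lagrangian subspaces of $\tilde\fg_j$. Two such
subspaces of a quadratic space of dimension $2n$ meet in a dimension congruent
to $n$ modulo 2. Here $n=p$ is odd, so they have a nonzero common vector. The
sum of its images in the factors of the path lies in
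$\tilde\fh\cap\tilde\fh'$, and it is not central.
\end{proof}

\begin{proof}[Proof of Theorem 2]
We use induction on $\dim G$. The case of a torus is trivial. The statement is
unchanged if we exchange $\ii$ with $\ii'$ and $B$ with $B^-$. By Proposition 2
we may therefore assume $\ii\subset\fp$, for a proper parabolic subgroup $P$
with unipotent radical $N$. Then $\fn\subset\ii$ and $\ii'\cap\fn=0$. So
$\ii_P=\ii/\fn$, and $\ii'\cap\fp$ maps isomorphically onto $\ii'_P$. It
follows that $\ii_P\cap\ii'_P=0$. By Lemma 1, $(\ii_P,\ii'_P)$ is a Manin
triple for $P/N$. Let $(B_1,T_1)$ be its adapted pair.

{\em Existence.} Let $B$ be the inverse image of $B_1$ in $P$. The space
$\ii'\cap\fb$ maps injectively into $\ft_1$, so $\ii'\cap\fu=0$. By Lemma 2
(iii), there is a maximal torus $T\subset B$ with $\ii'\cap\fb\subset\ft$. By
the uniqueness in that lemma, applied in $P/N$, the image of $T$ is $T_1$. Now
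$\ii\cap\fb^-$ lies in $\fp\cap\fb^-$, which maps isomorphically onto
$\fb_1^-$. Its image lies in $\ii_P\cap\fb_1^-\subset\ft_1$. So
$\ii\cap\fb^-\subset\ft$, and $(B,T)$ is adapted.

{\em Uniqueness.} Let $(B_2,T_2)$ be adapted. Then $\ii\cap\ft_2$ contains a
regular element, so $T_2\subset P$. Since $\fn\subset\ii$ and
$\ii\cap\fu_2^-=0$, the roots of $T_2$ in $\fn$ are positive for $B_2$. Hence
$B_2\subset P$. The image of $(B_2,T_2)$ in $P/N$ is adapted to
$(\ii_P,\ii'_P)$, because $\ii$ and $\fb_2$ contain $\fn$. By induction
$B_2=B$, and then $T_2=T$ by Lemma 2 (iii).

{\em Rationality.} Let now $k$ be arbitrary, and apply the above over an
algebraic closure. We show, by the same induction, that $(B,T)$ is defined over
$k_s$. The regular elements of $\ii$ form a nonempty open set and $k_s$ is
infinite, so there is a regular $x\in\ii\otimes k_s$. Its connected centralizer
$T_x$ is defined over $k_s$ ([Bor], 9.1), and is therefore split. As $P$
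contains $T_x$, it is defined over $k_s$. So is the triple $(\ii_P,\ii'_P)$,
and by induction so are $B_1$ and $B$. Then $\ii'\cap\fb$ contains a regular
element rational over $k_s$, whose connected centralizer is $T$. Thus $T$ is
defined over $k_s$. By uniqueness $(B,T)$ is stable under $\Gamma$, so it is
defined over $k$.
\end{proof}

\section{Manin triples for a reductive Lie algebra: Classification}

Given two data $D,D'$, let $\mathcal G$ be the graph with vertex set $\Pi$
whose edges are the links of $A$ and the links of $A'$. A link common to both
counts as a cycle of length two.

\begin{prop}
Assume that $k$ is algebraically closed. Then $(\ii(D),\ii^-(D'))$ is a Manin
triple if and only if $V\cap V'=0$. In that case the connected components of
$\mathcal G$ are paths.
\end{prop}
\begin{proof}
The condition is clearly necessary. Assume $V\cap V'=0$. Each vertex of
$\mathcal G$ lies on at most one link of each kind. So a cycle
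$\alpha_1,\dots,\alpha_{2r}$ would alternate between $A$ and $A'$, and
$\sum_j(-1)^jH_{\alpha_j}$ would lie in $V\cap V'$. If this sum were zero, its
coefficients on each component of $\Pi$ would form a vector in the kernel of
the Cartan matrix. By (\ref{cartan}), a nonzero vector of that kernel has at
least four distinct nonzero coordinates, whereas ours are $0,\pm1$. So there is
no cycle.

Put $\ii=\ii(D)$ and $\ii'=\ii^-(D')$. We prove $\ii\cap\ii'=0$ by induction on
$|\Pi|$, the case $\Pi=\emptyset$ being trivial. As $\mathcal G$ has no cycle,
$S\neq\Pi$ or $S'\neq\Pi$. By symmetry assume $S\neq\Pi$, and let $P=P_S$, so
that $\fn_S\subset\ii\subset\fp$. The Lagrangian subalgebra $\ii_P$ meets the
negative Borel subalgebra of $\fp/\fn_S$ in $V$, and $\ii'_P$ meets the
positive one in $V'$. By Theorem 1 and induction, $\ii_P\cap\ii'_P=0$. Hence
$\ii\cap\ii'\subset\ii'\cap\fn_S=0$.
\end{proof}

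From now on $k$ is arbitrary, $G$ is quasi-split, and $(B,T)$ and the
$e_\alpha$ are chosen as in the Introduction.

\begin{proof}[Proof of Theorem 3]
If $D$ is rational, $\ii(D)$ is generated by a $\Gamma$-stable set of
$k_s$-rational vectors, so it is defined over $k$. Conversely, suppose that
$\ii(D)$ is defined over $k$. Then so is $V=\ii(D)\cap\ft$. Since $x_\alpha$ is
the only element of $\ii(D)$ in $e_\alpha+\fu^-$, it is rational over $k_s$,
and $g(x_\alpha)=x_{g\alpha}$ for $g\in\Gamma$. So $D$ is rational. The same
holds for $\ii^-(D')$. By Theorem 1 and Proposition 3, the Manin triples over
$k$ to which $(B,T)$ is adapted correspond bijectively to the pairs of rational
data with $V\oplus V'=\ft$.

The Borel pairs defined over $k$ are conjugate under $G(k)$ ([Bor], 20.5 and
20.9). By Theorem 2, every Manin triple is therefore conjugate to one of these.
If an element of $G(k)$ carries one of them to another, it normalizes $(B,T)$
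by the uniqueness in Theorem 2, so it lies in $T(k)$. Formula (\ref{gen}) shows
that $T(k)$ acts by (\ref{act}). The same argument applies to
$G_{\rm ad}(k)$, which acts on $\fg$ and preserves the form.
\end{proof}

\begin{proof}[Proof of Theorem 4]
The group $T_{\rm ad}(k)$ is the group of $\Gamma$-equivariant maps
$t:\Pi\to k_s^\times$. It multiplies the parameter of a link
$\{\alpha,\beta\}$ by $(t_\alpha t_\beta)^{\pm1}$. On a reversed link $\ell$,
the parameter is an arbitrary element of $k_\ell^\times$, and
$t_\alpha t_\beta$ is the norm of $t_\alpha\in k_\alpha^\times$. So the map in
the statement is well defined and surjective.

For injectivity we must solve $t_\alpha t_\beta=q_{\{\alpha,\beta\}}$ on all
edges of $\mathcal G$, where $q$ is equivariant and is a norm on each reversed
link. It suffices to do this on one path in each $\Gamma$-orbit of components,
equivariantly for the stabilizer of the path. If the stabilizer acts trivially
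on the path, put $t=1$ at one end and solve successively. Otherwise it contains
an element that reverses the path. This element preserves the kind of each
edge, and consecutive edges are of different kinds. So the path has an odd
number of edges, and the middle one is a reversed link. Solve the norm equation
on that link, and then solve successively towards the two ends. The last step
has a unique solution, which is therefore equivariant.
\end{proof}

\begin{cor}
For an arbitrary connected reductive $G$, a Manin triple exists in $\fg$ if and
only if $G$ is quasi-split and $\fg$ has a Lagrangian subspace. If $k$ is
algebraically closed, every Lagrangian subalgebra belongs to a Manin triple.
\end{cor}
\begin{proof}
Necessity follows from Theorem 2. Conversely, $\fg$ and $\fu\oplus\fu^-$ are
hyperbolic, so $\ft$ is hyperbolic by Witt's cancellation theorem. Take
$\ft=V\oplus V'$ and $S=S'=\emptyset$. For the last assertion, $\ii(D)$ has the
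complement $V'+\fu^-$, where $V'$ is any Lagrangian complement of $V$.
\end{proof}

We now return to the setting of [De1]. Let $\fg$ be a complex reductive Lie
algebra with a nondegenerate invariant symmetric $\R$-bilinear form. Here
$\ft$, $\Pi$ and $e_{\pm\alpha}$ refer to the complex algebra $\fg$. On
$[\fg,\fg]$ the form is the imaginary part of a complex invariant form, whose
value on $(H_\alpha,H_\alpha)$ we denote by $\mu_\alpha$. A {\bf real datum}
consists of:

1) a subset $S\subset\Pi$ and an automorphism $A$ of its Dynkin diagram with
$A^2=1$;

2) an $A$-invariant marking of each connected component of $S$ as linear or
antilinear, such that $\mu_{A\alpha}=-\mu_\alpha$ on the linear components and
$\mu_{A\alpha}=\overline{\mu_\alpha}$ on the antilinear ones;

3) a sign $\varepsilon_\alpha$ for each fixed point $\alpha$ of $A$. We put
$\varepsilon_\alpha=1$ for the other $\alpha\in S$;

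4) a real Lagrangian subspace $V\subset\ft$ containing $\ft\cap\fm_S^\sigma$.
Here $\fm_S$ is the semisimple subalgebra with diagram $S$, and $\sigma$ is its
involution, linear or antilinear on each factor according to the marking, such
that $\sigma(e_{\pm\alpha})=\varepsilon_\alpha e_{\mp A\alpha}$.

\begin{cor}
Every real Manin triple in $\fg$ is conjugate, by an inner automorphism, to
$$\bigl(V+\fm_S^\sigma+\fn_S,\ \ V'+\fm_{S'}^{\sigma'}+\fn_{S'}^-\bigr)$$
for a unique pair of real data such that $V\oplus V'=\ft$. Every such pair
gives a Manin triple.
\end{cor}
\begin{proof}
Take for $G$ the restriction of scalars to $\R$ of a complex reductive group
with Lie algebra $\fg$. Then $G(\R)\to G_{\rm ad}(\R)$ is surjective. The
simple roots of $G$ form two copies $\Pi\sqcup\overline\Pi$, exchanged by
$\Gamma$, with $\lambda_\alpha=\mu_\alpha/(4\sqrt{-1})$ and
$\lambda_{\bar\alpha}=\overline{\lambda_\alpha}$. By Lemma 4, the involution of
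a rational datum sends each connected component of its domain in $\Pi$ either
into $\Pi$ or into $\overline\Pi$. This gives 1) and 2). The reversed links are
the $\{\alpha,\bar\alpha\}$, which correspond to the fixed points in 3). Since
$\R^\times/N_{\C/\R}(\C^\times)=\{\pm1\}$, the result follows from Theorems 3
and 4 and formula (\ref{struct}).
\end{proof}

Next we consider the theorem of Belavin and Drinfeld. Let $k$ be algebraically
closed and $\Phi$ irreducible. Give $\fg\times\fg$ the difference of the forms
on its two factors. As usual, the solutions $r$ of the classical Yang--Baxter
equation with $r+r^{21}$ equal to the Casimir tensor correspond to the
Lagrangian subalgebras complementary to the diagonal.

\begin{cor}
Up to conjugacy by the diagonal subgroup $G$, these complements are the
$\ii^-(D')$, for the Borel pair $(B\times B^-,T\times T)$, such that $V'$ is
complementary to the diagonal of $\ft$. Two of them are conjugate only if they
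are conjugate under $T$. Those without Witt links form the Belavin--Drinfeld
list. Complements with a Witt link exist if and only if $p=5$ and $\Phi$ has a
double bond, or $p=7$ and $\Phi$ is of type $G_2$.
\end{cor}
\begin{proof}
Let $(B_1\times B_2,T_1\times T_2)$ be adapted to a triple whose first member
is the diagonal. Then $\fb_1^-\cap\fb_2^-$ lies in $\ft_1\cap\ft_2$ and
contains a regular element. So $T_1=T_2$ and $B_2=B_1^-$. The first two
assertions now follow from Theorems 1 and 2 and Proposition 3.

Suppose that $D'$ has only flips. By Lemma 4 they join the two copies of $\Pi$,
and define an isometry $\tau$ between two subsets of $\Pi$. The absence of
cycles in $\mathcal G$ says that $\tau$ has no periodic point, which is the
nilpotency condition of [BD]. The characters $\alpha-\tau\alpha$ are then
independent, so $c'$ can be made equal to 1 by an element of $T$. What remains
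is $\tau$ and the continuous parameter $V'$, as in [BD].

Finally, if $\{a,b\}$ is a bond as in Lemma 5, the vector $(H_a-H_b,0)$ is
isotropic and is not on the diagonal. It therefore lies in a Lagrangian
complement $V'$ of the diagonal of $\ft$, and $\{a,b\}$ can be taken as the
only link. The converse is Theorem 1 (iii).
\end{proof}

\begin{rem}
Let $k$ be algebraically closed, and let $G$ be simple of type $B_2$ with $p=5$
or of type $G_2$ with $p=7$. Then $\ft$ has two isotropic lines, one of which
is $k\xi$. The torus has four orbits on the pairs $(c_a,c_b)\in k^2$, and
either $V$ or $V'$ equals $k\xi$. So there are exactly eight conjugacy classes
of Manin triples. In six of them one member is the Witt algebra. In particular
the Witt algebra has a Lie bialgebra structure whose Drinfeld double is
$\mathfrak{sp}_4$ for $p=5$, and is simple of type $G_2$ for $p=7$.
\end{rem}

\begin{rem}
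Let $p=3$, and give $\fg=\mathfrak{gl}_3\times\mathfrak{sl}_2$ the difference
of the two trace forms. Let $\alpha,\beta$ be the simple roots of the first
factor and $\delta$ that of the second. The space $V$ spanned by
$H_\alpha-H_\beta$ and $H_\alpha-H_\delta$ is Lagrangian in $\ft$. Its weights
in $\fg$ are $0,\chi,-\chi$, where $\fg_\chi$ is spanned by
$e_\alpha,e_\beta,e_{-\alpha-\beta},e_{-\delta}$. For any plane
$E\subset\fg_\chi$, the form $\la[x,y],z\ra$ vanishes on
$$\ii=V\oplus E\oplus(E^\perp\cap\fg_{-\chi}),$$
because an alternating trilinear form on a plane is zero. So $\ii$ is a
Lagrangian subalgebra. If $E\cap\fu^-=0$, it is standard and has a complement
$V'+\fu^-$. For general $E$, its element in $e_\alpha+\fu^-$ involves two
negative roots. Thus Theorems 1 and 3 do not extend to characteristic 3. We do
not know whether Theorem 2 does.
\end{rem}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

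[AJ] ANDRUSKIEWITSCH N., JANCSA P., {\em On simple real Lie bialgebras},
arXiv:math/0210261.

[AP] ALSAODY S., PIANZOLA A., {\em On the classification of Lie bialgebras by
cohomological means}, arXiv:1810.05288.

[BD] BELAVIN A., DRINFELD V., {\em Triangle equations and simple Lie algebras},
Soviet Sci. Rev. Sect. C, Math. Phys. Rev., 4 (1984), 93--165.

[Bor] BOREL A., {\em Linear algebraic groups}, second edition, Graduate Texts
in Math. 126, Springer, 1991.

[CE] CASTILLO-RAMIREZ A., ELDUQUE A., {\em Some special features of Cayley
algebras, and $G_2$, in low characteristics}, arXiv:1503.05529.

[De1] DELORME P., {\em Sur les triples de Manin pour les alg\`ebres de Lie
r\'eductives complexes}, arXiv:math/9912055.

[De2] DELORME P., {\em Classification des triples de Manin pour les alg\`ebres
de Lie r\'eductives complexes}, with an appendix by G. Macey, J. Algebra, 246
(2001), 97--174.

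[DV] DUFLO M., VERGNE M., {\em Une propri\'et\'e de la repr\'esentation
coadjointe d'une alg\`ebre de Lie}, C. R. Acad. Sci. Paris, 268 (1969),
583--585.

[K] KAROLINSKY E., {\em A classification of Poisson homogeneous spaces of
complex reductive Poisson-Lie groups}, arXiv:math/9901073.

[KKPS] KADETS B., KAROLINSKY E., POP I., STOLIN A., {\em Classification of
quantum groups and Belavin--Drinfeld cohomologies}, arXiv:1303.4046.

[P] PANOV A., {\em Manin triples of real simple Lie algebras}, Parts 1 and 2,
arXiv:math/9904156 and arXiv:math/9905028.

[PiS] PIANZOLA A., STOLIN A., {\em Belavin--Drinfeld quantum groups and Lie
bialgebras: Galois cohomology considerations}, arXiv:1605.09708.

[PrS] PREMET A., STEWART D., {\em Classification of the maximal subalgebras of
exceptional Lie algebras over fields of good characteristic}, J. Amer. Math.
Soc., 32 (2019), 965--1008.

[St] STEINBERG R., {\em Endomorphisms of linear algebraic groups}, Mem. Amer.
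Math. Soc., 80 (1968).

[Str] STRADE H., {\em Simple Lie algebras over fields of positive
characteristic}, I, II, III, de Gruyter, 2004, 2009, 2013.

}
\end{document}
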